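\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HFh}{\widehat{\mathit{HF}}}
\newcommand{\HFm}{\mathit{HF}^-}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\eps}{\varepsilon}

\title{Linear Independence of Cables of the Figure-Eight Knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $(p,1)$-cables of the figure-eight knot, for all $p\ge 2$, are linearly independent in the smooth knot concordance group. The same holds for any family of nontrivial $(p,q)$-cables with $p,q>0$ in which no two members differ by exchanging $p$ and $q$. The new case is that of the $(2n,1)$-cables. We separate these by performing surgery along the lift of the knot to a $2^k$-fold branched cover and studying the conjugation involution on the Heegaard Floer homology of the result.
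\end{abstract}

\maketitle

\section{Introduction}

The figure-eight knot $K=4_1$ has order two in the smooth knot concordance group $\mathcal{C}$. Its cables $K_{p,q}$, where $p$ is the winding number, are much harder to understand. Each $K_{p,1}$ bounds a smooth disk in a rational homology ball \cite{FS84,Kaw09}, and for even $p$ it is also algebraically slice \cite{KW18}. Most concordance invariants therefore cannot tell these knots from the unknot. On the other hand, Kim and Wu \cite{KW18} deduced from work of Miyazaki \cite{Miy94} that no nontrivial linear combination of the knots $K_{2n,1}$ is ribbon. Any relation among them in $\mathcal{C}$ would thus disprove the slice--ribbon conjecture.

Kang, Park, and Taniguchi \cite[Theorem~1.1]{KPT25} proved that each nontrivial cable of $K$ has infinite order in $\mathcal{C}$, which excludes the relations that involve a single cable. We exclude all relations among the knots $K_{p,1}$.

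\begin{thm}\label{thm:main}
The cables $K_{p,1}$, $p\ge2$, of the figure-eight knot are linearly independent in the smooth knot concordance group.

More generally, let $\mathcal{P}$ be a set of coprime pairs $(p,q)$, with $p\ge 2$ and $q\ge1$, that never contains both $(p,q)$ and $(q,p)$. Then no nontrivial linear combination of the knots $K_{p,q}$, $(p,q)\in\mathcal{P}$, bounds a smooth disk in a $\Z_2$-homology ball.
\end{thm}

For example, $\mathcal{P}$ may consist of all coprime pairs with $p>q\geq 1$. Since $K_{p,-q}=-K_{p,q}$, the case of a single pair is the theorem of Kang, Park, and Taniguchi, which our proof does not use. The prime $2$ cannot be replaced by an odd prime, because every $K_{p,1}$ is slice in a $\Z[\frac12]$-homology ball.

We do not know whether the restriction on $\mathcal{P}$ can be dropped. For $p,q\ge2$ the knots $K_{p,q}$ and $K_{q,p}$ are rationally concordant to the same torus knot, and our argument does not treat relations in which both occur.

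\subsection{Previous Work}

For odd $p$, linear independence is due to Hom, Kang, Park, and Stoffregen. We will use their result in the following form.

\begin{thm}[{\cite[Theorem~1.3]{HKPS22}}]\label{thm:HKPS}
No nontrivial linear combination of the knots $K_{p,-1}=-K_{p,1}$, with $p\ge3$ odd, has involutive knot Floer complex locally equivalent to that of the unknot.
\end{thm}

This invariant does not see the even cables; see \cite[Remark~1.4]{HKPS22} and Lemma~\ref{lem:iotaK}. Dai, Kang, Mallick, Park, and Stoffregen \cite{DKMPS24} showed that $K_{2,1}$ has infinite order by studying the deck transformation of its double branched cover, and another proof that it is not slice appears in \cite{ACMPS}. Using real Seiberg--Witten theory, Kang, Park, and Taniguchi then proved that $K_{4n+2,1}$ is not slice \cite{KPT26} and that every $K_{2n,1}$ has infinite order \cite{KPT25}. Fukumoto and Taniguchi \cite{FT25} bounded the stabilizing numbers of multiples of $K_{2,1}$. Hakamada \cite{Hak26} recently reproved that $K_{4n,1}$ is not slice, using ordinary Seiberg--Witten theory. These results concern multiples of one cable at a time, and we know of no earlier independence result for the even cables.

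\subsection{Our contribution}

A relation among even cables can be written as a concordance from $J_-$ to $J_+$, where $J_\pm$ are connected sums of cables with positive coefficients. Let $d$ be the largest power of $2$ dividing all the winding numbers. We pass to the $d$-fold branched cover, a choice that we take from \cite{KPT25}. We then forget the deck transformation but keep the branch knot.

In the cover, a summand $K_{dm,1}$ becomes an infection by $K$ along $d$ parallel copies of a framed curve $\eta_m$. Each infection is realized by a rational homology cobordism. This cobordism carries two relevant spin$^c$ structures, and it preserves invariance under the involution $\iota$ of Hendricks and Manolescu \cite{HM17} on any class where the two induced maps agree.

Let $n$ be the largest odd value of $m$ that occurs, say in $J_+$. We perform a surgery along the branch knot that is tuned to $n$. It has three properties.
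\begin{itemize}
\item For the unknot, it yields the boundary of a negative definite plumbing, which supplies an $\iota$-invariant class $y$.
\item For odd $m<n$, the two maps that create an infection along $\eta_m$ agree on $y$. This step distinguishes different winding numbers.
\item A single infection along $\eta_n$ yields a manifold that is $\Z_2$-homology cobordant to $\Sigma(2,3,7)$.
\end{itemize}
We carry $y$ through the infections of $J_-$ and across the concordance, and then remove all but one of the infections of $J_+$. Throughout, the class stays in a subspace on which the two maps that remove an infection agree. We end with an $\iota$-invariant class for $\Sigma(2,3,7)$ of a kind that does not exist.

\subsection*{Notation and conventions}
We work in the smooth category, $K$ is always the figure-eight knot, and $O$ is the unknot. Heegaard Floer homology has coefficients in $\F=\Z_2$, and $1\in \HFm(S^3)=\F[U]$ has degree zero. We write $F_{W,\ft}$ for the cobordism map on $\HFh$, and $F_W$ for its sum over all spin$^c$ structures. Basepoints, and the paths that join them \cite{Zem15}, are suppressed. A $4$-manifold with connected boundary is viewed as a cobordism from $S^3$. We abbreviate $\langle c_1(\ft),[S]\rangle$ to $\ft(S)$.

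\section{Some topological constructions}

\subsection{Infection by the figure-eight knot}

Let $\eta$ be a framed knot in a closed oriented $3$-manifold $Y$. The \emph{infection} $Y(\eta)$ is obtained by replacing a neighborhood of $\eta$ with the exterior of $K$. The longitude of $K$ is glued to the meridian of $\eta$, and the meridian $\mu_K$ is glued to the framing curve. This does not change the homology of $Y$. In a surgery diagram, one performs the framed surgery on $\eta$, together with $0$-surgery on a meridian of $\eta$ into which $K$ has been tied. In particular, for an unknot $\eta\subset S^3$,
\begin{equation}\label{eq:unknots}
S^3(\eta)=\begin{cases} S^3 & \text{if the framing is } 0,\\ S^3_{+1}(K)=\Sigma(2,3,7) & \text{if the framing is } -1.\end{cases}
\end{equation}

We next recall the construction behind the rational sliceness of $K$ \cite{FS84,Kaw09}. The manifold $M=S^3_0(K)$ is a torus bundle whose monodromy is the square of $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. The mapping torus of the latter matrix is nonorientable. Let $Q$ be the orientable $I$-bundle over it, so that $\partial Q=M$. The Wang sequence gives
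\[
H_1(Q)=\Z,\qquad H_2(Q)=\Z_2,\qquad H_3(Q)=0.
\]
The curve $\mu_K$ represents twice a generator of $H_1(Q)$, and the torus fiber $T$ generates $H_2(Q)$. The manifold $Q$ is spin, since $w_2+w_1^2=0$ on every closed $3$-manifold.

Surgery on $\eta\#\mu_K\subset Y\# M$, where $\mu_K$ is $0$-framed, gives $Y(\eta)$. Attaching the corresponding $2$-handle to $(Y\times I)\natural Q$ therefore defines a cobordism
\[
W_\eta\colon Y\longrightarrow Y(\eta),
\]
which is a product outside a neighborhood of $\eta$. Let $W_\eta^\vee\colon Y(\eta)\to Y$ be the reversed cobordism. On either one, put $\alpha_\eta=\PD[T]$.

A spin$^c$ structure on a cobordism between $\Z_2$-homology spheres is \emph{admissible} if it restricts to the spin structure at both ends. A framed knot in a spin $3$-manifold is \emph{even} if the spin structure extends over the trace of the surgery.

\begin{lem}\label{lem:W}
The cobordism $W_\eta$ is a $\Z[\frac12]$-homology cobordism. If $Y$ is a $\Z_2$-homology sphere, then $W_\eta$ has exactly two admissible spin$^c$ structures, and they differ by $\alpha_\eta$. If in addition $\eta$ is even, then both are self-conjugate.
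\end{lem}

\begin{proof}
The $2$-handle kills twice the generator of $H_1(Q)$. So $H_i(W_\eta,Y)$ is $\Z_2$ for $i=1,2$ and is zero otherwise. If $Y$ is a $\Z_2$-homology sphere, it follows that $H^2(W_\eta)\cong\Z_2\oplus H^2(Y)$, where the summand of odd order restricts isomorphically to each end. The class $[T]$ is nonzero in $H_2(W_\eta)$, which injects into $H_2(W_\eta,\partial W_\eta)$. Hence $\alpha_\eta$ is the element of order two. This proves the first two claims.

Fix a spin structure on $Q$. The spin structure on $(Y\times I)\natural Q$ extends over the $2$-handle exactly when $\eta$ and $\mu_K$ have the same parity. It does not extend for the $(-1)$-framed unknot in $S^3$, because $\Sigma(2,3,7)$ has nontrivial Rokhlin invariant. Thus $\mu_K$ is even, and $W_\eta$ is spin whenever $\eta$ is even. Since $2\alpha_\eta=0$, both admissible structures are then self-conjugate.
\end{proof}

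\subsection{Branched covers of the cables}

From now on $d\ge2$ is a power of $2$. For a knot $L$ in a homology sphere, with meridian $\mu$ and Seifert longitude $\lambda$, put
\[
\gamma_m=m\mu+\lambda \qquad (m\ge1).
\]
A curve of this slope on a torus around $L$ is the $m$-framed push-off of $L$, and the torus gives it the framing $m$. For $L=O$, let $\eta_m$ be such a curve, framed by $-dm$ \emph{relative to the torus}. Thus $\eta_m$ is an unknot in $S^3$ with framing $(1-d)m$, and it has linking number $m$ with $O$.

\begin{lem}\label{lem:cover}
The $d$-fold branched cover of $K_{dm,1}$, together with its branch knot, is obtained from $(S^3,O)$ by infection along $d$ parallel copies of $\eta_m$.
\end{lem}

\begin{proof}
The $(p,1)$-cabling pattern and its axis form the torus link $T_{2,2p}$. Hence $K_{p,1}$ is obtained from $O$ by infection along a $0$-framed curve of slope $\gamma_p$. This framing is $-p$ relative to the torus. For $p=dm$, the curve lifts to $d$ parallel curves of slope $\gamma_m$ in the branched cover of $O$. Each maps homeomorphically to the original curve, so the relative framing is unchanged.
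\end{proof}

\subsection{A surgery along the branch knot}\label{subsec:surgery}

Fix also an odd integer $n\ge1$.

\begin{defn}
Let $L$ be a knot in an integral homology sphere $Y$. Define $Y^L$ by performing $0$-surgery on $L$, together with surgery on a curve of slope $\gamma_n$ on a small torus around $L$, with coefficient $dn-1$ relative to that torus.
\end{defn}

The linking matrix has determinant $-n^2$, so $Y^L$ is a $\Z_2$-homology sphere. We have $Y^L=E\cup N$, where $E$ is the exterior of $L$ and $N$ does not depend on $(Y,L)$. All infections will take place inside $E$.

For a slope $\gamma$ on $\partial E$, surgery on $\gamma\subset Y^L$ with the torus framing gives the connected sum $E[\gamma]\#N[\gamma]$ of the two Dehn fillings. Reversing the trace of this surgery gives a $2$-handle cobordism
\[
C_\gamma\colon E[\gamma]\#N[\gamma]\longrightarrow Y^L.
\]
We use two slopes. For $\gamma=\gamma_n$, the manifold $E[\gamma]$ is $n$-surgery on $L$, and $N[\gamma]$ is a connected sum of lens spaces of orders $n$ and $dn-1$. For $\gamma=\mu$, we have $E[\mu]=Y$, and $N[\mu]$ is $((d-1)n-1)$-surgery on an unknot. All of these are rational homology spheres, except for $N[\mu]$ when $(d,n)=(2,1)$. In that case the two surgery curves are parallel with relative coefficients $-1$ and $+1$. They cancel, so $N$ is just the neighborhood of $L$ and $Y^L=Y$.

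Put $r=dn+n-1$, which is even. Let $\Gamma$ be the plumbing of a chain of $(-2)$-spheres $v_1,\dots,v_{r-1}$, together with a $(-n)$-sphere $w$ attached to $v_n$.
\[
\begin{tikzpicture}[xscale=1.5]
\foreach \x/\name in {0/1,1/2,3/n,4/{n+1},6/{r-1}}
 {\fill (\x,0) ellipse (1.4pt and 2.1pt); \node at (\x,0.35) {$-2$}; \node at (\x+0.25,-0.3) {$v_{\name}$};}
\fill (3,-1.1) ellipse (1.4pt and 2.1pt);
\node at (2.7,-1.1) {$-n$}; \node at (3.22,-1.1) {$w$};
\draw (0,0)--(1,0) (3,0)--(4,0) (3,0)--(3,-1.1);
\draw[dotted] (1,0)--(3,0) (4,0)--(6,0);
\end{tikzpicture}
\]

\begin{lem}\label{lem:plumbing}
There is a diffeomorphism $(S^3)^O\cong\partial\Gamma$ under which, for $1\le m\le n$, a curve of slope $\gamma_m$ in $E$ with its torus framing becomes a $0$-framed meridian of $v_m$.
\end{lem}

\begin{proof}
Present $S^3$ by a chain of unknots $v_1,\dots,v_n$ with coefficients $-2,\dots,-2,-1$. Take $0$-framed meridians $O,O'$ of $v_n$ and $c$ of $v_m$. Blow down $v_n,\dots,v_1$ in turn. Each step gives the meridians of the last circle a positive full twist and transfers them to the preceding circle. At the end, $O$ is an unknot with framing $n$, and $O'$ is its push-off of slope $\gamma_n$. The curve $c$ has slope $\gamma_m$ on a larger torus. Both $O'$ and $c$ have their torus framings.

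Hence $(S^3)^O$ is obtained by giving $O$ and $O'$ the coefficients $-n$ and $dn-1$ in the original diagram. Blow up a chain of $dn-2$ circles at $O'$, lowering its coefficient to $+1$, and then blow $O'$ down. The coefficient of $v_n$ becomes $-2$, and the chain is extended by $dn-2$ circles with coefficient $-2$. This gives $\Gamma$, with $w=O$, and does not affect $c$.
\end{proof}

The next lemma is an instance of the cancellation of complementary legs of a Seifert space \cite{Lec19}.

\begin{lem}\label{lem:237}
The manifold $(\partial\Gamma)(\eta_n)$ is $\Z_2$-homology cobordant to $\Sigma(2,3,7)$.
\end{lem}

\begin{proof}
Let the circle act on $S^1\times B^3$, with weight $n$ on $S^1$ and by rotation about an axis on $B^3$. Identify the boundary with $S^3_0(O)$ so that the curves of slope $\gamma_n$ are free orbits. Their torus framing is the framing by nearby orbits.

Remove an invariant neighborhood of a free orbit in the interior. That orbit represents $n$ times a generator of $H_1$, and $n$ is odd. So we obtain a $\Z_2$-homology cobordism from $S^3_0(O)$ to $S^1\times S^2$. The preimages of two disjoint arcs in the orbit space are framed annuli that join $O'$ and $\eta_n$ to two circles $S^1\times\{\mathrm{pt}\}$. Perform the surgery along the first annulus and the infection along the second. The result is again a $\Z_2$-homology cobordism.

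At the far end, $(dn-1)$-surgery on the first circle turns $S^1\times S^2$ into $S^3$. A handle slide shows that the second circle becomes an unknot with framing $-dn+(dn-1)=-1$. Now apply \eqref{eq:unknots}.
\end{proof}

\section{Concordance obstructions from the branch knot}

\subsection{Background}

We use the following standard properties of Heegaard Floer homology \cite{OS03a,OS04,OS06,HM17}, along with the K\"unneth and blow-up formulas.

\begin{enumerate}
\item[(F1)] The composite $F_{W_2,\ft_2}\circ F_{W_1,\ft_1}$ is the sum of the maps $F_{W_1\cup W_2,\ft}$ over all $\ft$ that restrict to $\ft_1$ and $\ft_2$. There is at most one such $\ft$ if the middle manifold is a rational homology sphere.
\item[(F2)] A negative definite cobordism with $b_1=0$ between rational homology spheres induces maps on $\HFm$ of degree $(c_1(\ft)^2+b_2)/4$. They become isomorphisms when $U$ is inverted.
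\item[(F3)] For admissible $\ft$, we have $\iota\circ F_{W,\ft}=F_{W,\bar\ft}\circ\iota$.
\item[(F4)] For a knot in $Y$ with framing $f$, the maps $F_W$ of the three $2$-handle cobordisms form an exact triangle
$\HFh(Y)\to\HFh(Y_{f})\to\HFh(Y_{f+1})\to\HFh(Y)$.
The last cobordism is the reversed trace of the $(f+1)$-surgery.
\end{enumerate}

Two cobordisms $V$ and $W$ that are products outside disjoint regions of a $3$-manifold can be performed in either order, and both orders give the same $4$-manifold. Suppose that the four $3$-manifolds involved are rational homology spheres, and that $\s$ and $\ft$ agree where $V$ and $W$ meet. Then (F1) gives
\begin{equation}\label{eq:commute}
F_{W,\s}\circ F_{V,\ft}=F_{V,\ft'}\circ F_{W,\s'},
\end{equation}
where $\s'$ and $\ft'$ are the restrictions of the glued spin$^c$ structure. If $W$ is $W_\eta$ or $W_\eta^\vee$, then the torus $T$ lies in $W$ in both decompositions. So adding $\alpha_\eta$ to $\s$ adds $\alpha_\eta$ to $\s'$ and leaves $\ft'$ unchanged.

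\begin{defn}
Let $Y$ be a $\Z_2$-homology sphere with spin structure $\s_0$. A \emph{tower class} in $\HFh(Y)$ is the image of a $U$-nontorsion element of degree zero in $\HFm(Y,\s_0)$.
\end{defn}

By (F2), a rational homology cobordism with an admissible spin$^c$ structure takes tower classes to tower classes.

\begin{lem}\label{lem:noinv}
No tower class in $\HFh(\Sigma(2,3,7))$ is fixed by $\iota$.
\end{lem}

\begin{proof}
The module $\HFm(\Sigma(2,3,7))\cong\F[U]\oplus\F$ has rank two in its top degree, which is zero. The two nontorsion elements in that degree are exchanged by $\iota$ \cite{HM17,DM19}. The map to $\HFh$ has kernel $U\cdot\HFm$, so it is injective in the top degree.
\end{proof}

We also need the relations on which the plumbing algorithm of Ozsv\'ath and Szab\'o \cite{OS03b} is based.

\begin{lem}\label{lem:sphere}
Let $X$ be a cobordism from a rational homology sphere $Y$, and let $S\subset X$ be an embedded sphere of square $-a<0$. If $|\ft(S)|>a$, then $F_{X,\ft}=0$. If $\ft(S)=\pm a$, then $F_{X,\ft}=F_{X,\ft\pm\PD[S]}$.
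\end{lem}

\begin{proof}
Let $D$ be a neighborhood of $S$, and factor $X$ through $Y\#\partial D$. By (F2) and the correction terms of the lens space $\partial D$, the class $F_{D,\ft}(1)$ generates $\HFh(\partial D,\ft)=\F$ if $|\ft(S)|\le a$, and vanishes otherwise. The structures $\ft$ and $\ft\pm\PD[S]$ agree outside $D$, so both claims follow from (F1).
\end{proof}

\subsection{A subspace preserved by concordance}

\begin{defn}
Let $L$ be a knot in an integral homology sphere $Y$. Let $\B_\gamma(Y,L)\subset\HFh(Y^L)$ be the sum of the images of the maps $F_{C_\gamma,\ft}$ over all $\ft$. Put
\[
\B(Y,L)=\begin{cases}\B_{\gamma_n}(Y,L)\cap\B_\mu(Y,L)&\text{if }(d,n)\ne(2,1),\\ \B_{\gamma_n}(Y,L)&\text{if }(d,n)=(2,1).\end{cases}
\]
\end{defn}

Let $A$ be a concordance from $(Y,L)$ to $(Y',L')$ in a rational homology cobordism $W$. The Seifert framings at the two ends extend to a framing of $A$. Replacing a neighborhood of $A$ by $N\times I$ gives a cobordism $W^A$ from $Y^L$ to $(Y')^{L'}$. By excision, $H_*(W^A,Y^L)\cong H_*(W,Y)$.

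\begin{lem}\label{lem:natural}
Every map $F_{W^A,\s}$ takes $\B(Y,L)$ into $\B(Y',L')$.
\end{lem}

\begin{proof}
The cobordism $W^A$ is a product over a neighborhood of $N$, and $C_\gamma$ is a product outside that neighborhood. Apply \eqref{eq:commute} with $V=C_\gamma$.
\end{proof}

The lemma applies in particular to $W_\eta$ and $W_\eta^\vee$ for $\eta\subset E$, with $A=L\times I$. The reason for introducing $\B$ is the following.

\begin{lem}\label{lem:remove}
Let $C\colon Y_0\to Y$ be a cobordism between rational homology spheres that is a product near a framed knot $\eta$. Let $C(\eta)\colon Y_0(\eta)\to Y(\eta)$ be the infected cobordism. Suppose that, in $Y_0$, the knot $\eta$ is an unknot with framing $-a\le0$. Then for all $\s$ and $\ft$, the maps
\[
F_{W_\eta^\vee,\s},\ F_{W^\vee_\eta,\s+\alpha_\eta}\colon\HFh(Y(\eta))\longrightarrow\HFh(Y)
\]
agree on the image of $F_{C(\eta),\ft}$.
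\end{lem}

\begin{proof}
By \eqref{eq:commute}, it suffices to show that the corresponding two maps $\HFh(Y_0(\eta))\to\HFh(Y_0)$ are equal.

Suppose first that $a=0$. By \eqref{eq:unknots}, $W_\eta^\vee$ is the connected sum of $Y_0\times I$ with a rational homology $4$-sphere containing $T$. By (F2), that $4$-sphere induces the identity of $\HFh(S^3)$ in every spin$^c$ structure. So the two maps are equal.

In general, attach $2$-handles to $Y_0$ along $a$ meridians of $\eta$, each with framing $-1$. The resulting cobordism $V$ is a product near $\eta$, and at its outgoing end $\eta$ is a $0$-framed unknot. By \eqref{eq:commute} and the first case, our two maps agree after composition with any $F_{V,\ft'}$. But $V\cong(Y_0\times I)\#a\overline{\mathbb{CP}}{}^2$, so by the blow-up formula a suitable $F_{V,\ft'}$ is the identity on $\HFh(Y_0,\s|_{Y_0})$.
\end{proof}

\section{The computation for the plumbing}

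\subsection{An invariant tower class}

Orient the spheres of $\Gamma$ so that adjacent ones meet positively. Let $e_1,\dots,e_r$ be an orthogonal basis of $\Z^r$ with $e_i^2=-1$. The assignment
\[
v_i\mapsto e_i-e_{i+1},\qquad w\mapsto-(e_1+\dots+e_n)
\]
embeds the intersection lattice of $\Gamma$ in $\Z^r$ with finite index. In particular, $\Gamma$ is negative definite. For $\eps\in\{\pm1\}^r$, define a spin$^c$ structure $\fk_\eps$ on $\Gamma$ by
\[
\fk_\eps(v_i)=\eps_i-\eps_{i+1},\qquad \fk_\eps(w)=-(\eps_1+\dots+\eps_n).
\]
Then $c_1(\fk_\eps)^2=-r$. By Lemma~\ref{lem:sphere}, the following moves do not change the map induced by $\Gamma$, or by a cobordism containing $\Gamma$.
\begin{itemize}
\item A \emph{swap} exchanges unequal entries $\eps_i$ and $\eps_{i+1}$. It adds $\eps_i\PD[v_i]$.
\item A \emph{flip} applies when $\eps_1=\dots=\eps_n$, and reverses these $n$ entries. It adds $-\eps_1\PD[w]$.
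\end{itemize}

Call $\eps$ \emph{balanced} if it has $r/2$ entries of each sign. All balanced vectors are related by swaps. Fix one, write $\fk=\fk_\eps$, and put
\[
y=F_{\Gamma,\fk}(1)\in\HFh(\partial\Gamma).
\]

\begin{lem}\label{lem:y}
The class $y$ is an $\iota$-invariant tower class.
\end{lem}

\begin{proof}
The conjugate of $\fk$ is $\fk_{-\eps}$, and $-\eps$ is also balanced. Since swaps do not change the restriction to $\partial\Gamma$, that restriction is self-conjugate. It is therefore the spin structure. Now (F2) shows that $y$ is a tower class, and (F3) gives $\iota y=y$.
\end{proof}

\begin{lem}\label{lem:moves}
Let $X$ be a cobordism from a rational homology sphere, with $\Gamma\subset X$, and let $1\le m\le n$. Suppose that $u\in H_2(X)$ satisfies $u\cdot v_m=1$ and is orthogonal to the other spheres of $\Gamma$. If $\ft|_\Gamma=\fk$, then there is a spin$^c$ structure $\ft'$ with $F_{X,\ft'}=F_{X,\ft}$ and
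\[
|\ft'(u)|\ \ge\ (d-1)m+\min(2m,\,n-1).
\]
\end{lem}

\begin{proof}
We follow the quantity
\[
c=\ft(u)+\eps_1+\dots+\eps_m
\]
through a sequence of moves. A swap at $v_m$ changes $\ft(u)$ by $2\eps_m$ and the sum by $-2\eps_m$, and other swaps change neither. So swaps preserve $c$. A flip from minus signs to plus signs preserves $\ft(u)$, since $w\cdot u=0$, and thus raises $c$ by $2m$.

Suppose that $c\ge0$ initially. The number of minus signs is
\[
\frac r2=\frac d2\cdot n+\frac{n-1}2 .
\]
Swap $n$ of them into the first $n$ positions and flip, and do this $d/2$ times. Now $c\ge dm$, and $(n-1)/2$ minus signs remain. Swap $j=\min(m,(n-1)/2)$ of them into the first $m$ positions. The resulting structure $\ft'$ satisfies
\[
\ft'(u)=c-(m-2j)\ge(d-1)m+2j .
\]
If $c<0$ initially, use the same moves with all signs reversed.
\end{proof}

\begin{prop}\label{prop:big}
The class $y$ lies in $\B(S^3,O)$.
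\end{prop}

\begin{proof}
By Lemma~\ref{lem:plumbing}, $\gamma_n$ is a $0$-framed meridian of $v_n$. Surgery on it erases $v_n$ from the diagram, and $C_{\gamma_n}$ is the cobordism that attaches the handle $v_n$ again. Since $\Gamma$ factors through this cobordism, $y\in\B_{\gamma_n}(S^3,O)$.

Now assume $(d,n)\neq(2,1)$. In the exterior of $O$, the curves $\mu$ and $\gamma_1$ are isotopic, and their torus framings are $0$ and $1$. By Lemma~\ref{lem:plumbing}, $\mu$ is therefore a $(-1)$-framed meridian of $v_1$. Let $V$ be the trace of $(-2)$-surgery on this meridian. By (F4), the image of $F_{C_\mu}$ is the kernel of $F_V$.

The union $\Gamma\cup V$ is a plumbing with one additional sphere $u$, of square $-2$, attached to $v_1$. We have $d-1+\min(2,n-1)\ge3$. So Lemma~\ref{lem:moves} with $m=1$, followed by Lemma~\ref{lem:sphere}, shows that every extension of $\fk$ to $\Gamma\cup V$ induces the zero map. Hence $F_V(y)=0$, and $y\in\B_\mu(S^3,O)$.
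\end{proof}

\subsection{Infection along $\eta_m$ for $m<n$}

\begin{prop}\label{prop:small}
Let $m<n$ be odd, and let $\eta=\eta_m\subset\partial\Gamma$. Then for admissible $\s$,
\[
F_{W_\eta,\s}(y)=F_{W_\eta,\s+\alpha_\eta}(y).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:W}, we must show that $F_{W_\eta}(y)=0$. We first rewrite this class using a cobordism in which $\eta$ gives rise to a sphere.

Put $\theta=F_Q(1)\in\HFh(M)$, and consider the exact sequence
\[
\HFh(S^3_{-1}(K))\xrightarrow{\ F_B\ }\HFh(M)\xrightarrow{\ F_{B'}\ }\HFh(S^3)
\]
from (F4). Here $B$ is a $2$-handle attached along a $(-1)$-framed meridian $b$ of $K$, and $B'$ is a $2$-handle attached along the $0$-framed meridian $\mu_K$. The union $Q\cup B'$ is the infection cobordism of the $0$-framed unknot in $S^3$. It has two spin$^c$ structures, and each induces the identity. Thus $F_{B'}(\theta)=1+1=0$, and so $\theta=F_B(\theta')$ for some $\theta'$.

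Reordering handles, we write $\Gamma\cup W_\eta=Q\cup X_0$. The cobordism $X_0\colon M\to(\partial\Gamma)(\eta)$ consists of the handles of $\Gamma$ and the handle along $\eta\#\mu_K$. Put $X=B\cup X_0$. By (F1),
\[
F_{W_\eta}(y)=\sum_{\ft|_\Gamma=\fk}F_{X_0,\ft}(\theta)=\sum_{\ft|_\Gamma=\fk}F_{X,\ft}(\theta').
\]
We show that every map $F_{X,\ft}$ in the last sum is zero, using two surfaces in $X$.

The first is the torus fiber $T\subset M$. For any spin$^c$ structure $\ft$ on $X$, we claim that
\begin{equation}\label{eq:torus}
\ft(T)\neq0\quad\Longrightarrow\quad F_{X,\ft}=0.
\end{equation}
Indeed, if $\ft(T)\ne0$, then $\HFh(M,\ft|_M)=0$ by the adjunction inequality \cite[Theorem~7.1]{OS04}. So (F1) gives $\sum_{i\in\Z}F_{X,\ft+i\PD[T]}=0$. Adding $i\PD[T]$ changes $c_1^2$ by $4i\,\ft(T)$. The terms of this sum therefore have distinct degrees, and each of them vanishes.

The second surface is a sphere. By Lemma~\ref{lem:plumbing}, $\eta$ is a meridian of $v_m$ with framing $-dm$. Blowing down $b$ shows that the $0$-framed curve $\mu_K\subset M$ is a $(-1)$-framed meridian of $b$. Hence $X$ is obtained from $S^3_{-1}(K)$ by attaching handles along $b$, along the circles of $\Gamma$, and along an unknot with framing $-dm-1$ that links $b$ and $v_m$ once each. This unknot gives a sphere $u\subset X$ with
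\[
u^2=-(dm+1),\qquad u\cdot v_m=1,\qquad u\cdot T=\pm1,
\]
and $u$ is orthogonal to the other spheres of $\Gamma$.

Now let $\ft|_\Gamma=\fk$. Since $1\le m\le n-2$, we have $\min(2m,n-1)\ge m+1$. By Lemma~\ref{lem:moves}, $F_{X,\ft}=F_{X,\ft'}$ for some $\ft'$ with $|\ft'(u)|\ge dm+1$. If this inequality is strict, the map vanishes by Lemma~\ref{lem:sphere}. If it is an equality, the same lemma gives $F_{X,\ft'}=F_{X,\ft'\pm\PD[u]}$. The values of $\ft'$ and $\ft'\pm\PD[u]$ on $T$ differ by $2$, so one of them is nonzero. The map then vanishes by \eqref{eq:torus}.
\end{proof}

\section{Proof of the main theorem}

We first treat the even cables.

\begin{thm}\label{thm:even}
No nontrivial linear combination of the knots $K_{p,1}$, with $p\ge2$ even, bounds a smooth disk in a $\Z_2$-homology ball.
\end{thm}

\begin{proof}
Suppose that $\#_p\, c_pK_{p,1}$ bounds such a disk and that some $c_p$ is nonzero. Let $d\ge2$ be the largest power of $2$ that divides every $p$ with $c_p\ne0$. Let $n$ be the largest odd integer with $c_{dn}\ne0$. After taking mirror images if necessary, $c_{dn}>0$. The knots
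\[
J_-=\mathop{\#}_{c_p<0}|c_p|\,K_{p,1}\qquad\text{and}\qquad J_+=\mathop{\#}_{c_p>0}c_p\,K_{p,1}
\]
are concordant in a $\Z_2$-homology cobordism; an empty sum is the unknot. Let $(Y_\pm,L_\pm)$ be their $d$-fold branched covers, with the branch knots. Since $d$ is a power of $2$, the branched cover of the concordance is a $\Z_2$-homology cobordism $W$ \cite{CG86}. It contains a concordance $A$ from $L_-$ to $L_+$.

By Lemma~\ref{lem:cover}, $(Y_\pm,L_\pm)$ is obtained from $(S^3,O)$ by infection along a framed link $\Lambda_\pm$. A summand $K_{dm,1}$ contributes $d$ parallel copies of $\eta_m$, which we call components of \emph{type} $m$. Components from different summands are split from each other in $S^3$. Every odd type in $\Lambda_-$ is smaller than $n$, and $\Lambda_+$ has a component $\eta_*$ of type $n$. We apply the surgery of Section~\ref{subsec:surgery} for this pair $(d,n)$, so that $(Y_\pm)^{L_\pm}=(\partial\Gamma)(\Lambda_\pm)$.

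\smallskip
\textbf{Step 1: creating the infections along $\Lambda_-$.}
Let $W_-\colon\partial\Gamma\to(\partial\Gamma)(\Lambda_-)$ be the composite of the cobordisms $W_\eta$ over the components $\eta$ of $\Lambda_-$. They may be taken in any order. By Lemma~\ref{lem:W}, any two admissible structures on $W_-$ differ by a sum of classes $\alpha_\eta$. Fix an admissible $\s$, and write
\[
\bar\s=\s+\sum_{\eta\in I}\alpha_\eta .
\]

Suppose that $\eta$ has even type $m$. Its framing $(1-d)m$ in $S^3$ is even. On the exterior of $O$, the spin structures of $S^3$ and $\partial\Gamma$ differ by a class in $H^1(E;\Z_2)$, and every such class vanishes on $[\eta]=m[\mu]$. Hence $\eta$ is even in $\partial\Gamma$. Performing $W_\eta$ first and applying Lemma~\ref{lem:W}, we see that $\eta\notin I$.

Suppose that $\eta$ has odd type. Performing $W_\eta$ first and applying Proposition~\ref{prop:small}, we see that adding $\alpha_\eta$ to any admissible structure does not change the image of $y$.

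It follows that $F_{W_-,\bar\s}(y)=F_{W_-,\s}(y)$. By (F3) and Lemma~\ref{lem:y}, $x=F_{W_-,\s}(y)$ is an $\iota$-invariant tower class. It lies in $\B(Y_-,L_-)$ by Proposition~\ref{prop:big} and Lemma~\ref{lem:natural}.

\smallskip
\textbf{Step 2: crossing the concordance.}
The $\Z_2$-homology cobordism $W^A$ has a unique spin structure. The induced map takes $x$ to an $\iota$-invariant tower class $z$, and $z\in\B(Y_+,L_+)$ by Lemma~\ref{lem:natural}.

\smallskip
\textbf{Step 3: removing all infections but one.}
Let $W_+\colon(\partial\Gamma)(\Lambda_+)\to(\partial\Gamma)(\eta_*)$ be the composite of the cobordisms $W_\eta^\vee$ over the components $\eta\ne\eta_*$. We claim that, for each such $\eta$ and each admissible $\s$,
\begin{equation}\label{eq:claim}
F_{W_+,\s}(z)=F_{W_+,\s+\alpha_\eta}(z).
\end{equation}

Perform $W_\eta^\vee$ last. Before this last step the two spin$^c$ structures agree. By Lemma~\ref{lem:natural}, they take $z$ to a class in $\B(S^3(\eta_*\cup\eta),O)$. It remains to apply Lemma~\ref{lem:remove} with $Y=(\partial\Gamma)(\eta_*)$ and a suitable $C$.
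\begin{itemize}
\item If $\eta$ and $\eta_*$ come from the same summand, take $C=C_{\gamma_n}$. There is an annulus from $\eta$ to $\gamma_n\subset\partial E$ that misses $\eta_*$ and induces the torus framings. After surgery on $\gamma_n$ it closes up to a disk. So at the incoming end of $C$, the knot $\eta$ is an unknot with framing $-dn$.
\item If they come from different summands, take $C=C_\mu$, whose incoming end is $S^3(\eta_*)\#N[\mu]$. When $(d,n)=(2,1)$, take instead the product cobordism on $Y=S^3(\eta_*)$. Since $\eta$ is split from $\eta_*$ in $S^3$, it is an unknot at the incoming end. Its framing is $(1-d)m<0$, where $m$ is its type.
\end{itemize}
This proves \eqref{eq:claim}.

By Lemma~\ref{lem:W}, $\bar\s-\s$ is a sum of classes $\alpha_\eta$. So \eqref{eq:claim} and (F3) show that $F_{W_+,\s}(z)$ is an $\iota$-invariant tower class for $(\partial\Gamma)(\eta_n)$. The cobordism of Lemma~\ref{lem:237}, with its spin structure, takes it to an $\iota$-invariant tower class for $\Sigma(2,3,7)$. This contradicts Lemma~\ref{lem:noinv}.
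\end{proof}

To combine this with Theorem~\ref{thm:HKPS}, we use the local equivalence class of the involutive knot Floer complex, which is additive under connected sum \cite{Zem19}. The next lemma is a version of \cite[Remarks~1.4 and~1.8]{HKPS22}.

\begin{lem}\label{lem:iotaK}
The local equivalence class of a knot $J$ is trivial if $J$ bounds a smooth disk in a $\Z_2$-homology ball, or if $J=K_{p,1}$ with $p$ even.
\end{lem}

\begin{proof}
Let $A$ be a concordance from $O$ to $J$ in a rational homology cobordism $W$. By Zemke's conjugation formula for link cobordism maps \cite{Zem19}, a spin$^c$ structure with $\s=\bar\s+\PD[A]$ induces local maps in both directions. If $W$ is a $\Z_2$-homology cobordism, such an $\s$ exists because $H^2(W)$ has odd order.

For $J=K_{p,1}$, take $W=W_\eta$ and $A=O\times I$, where $\eta$ is the $0$-framed axis of the cabling pattern. In the complement of $\eta$, the knot $O$ is homologous to $p$ meridians. So $\PD[A]$ is divisible by $p$ in $H^2(W)=\Z_2$, and it vanishes for even $p$. Lemma~\ref{lem:W} provides a self-conjugate $\s$.
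\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $J=\#_{(p,q)\in\mathcal{P}}\,c_{p,q}K_{p,q}$ bounds a smooth disk in a $\Z_2$-homology ball. Its Levine--Tristram signature vanishes at all roots of unity of order a power of $2$. These are dense in the circle, so the signature function of $J$ has no jumps.

The signature function of $K$ is zero. By Litherland's cabling formula \cite{Lit79}, $K_{p,q}$ therefore has the signature function of $T_{p,q}$. Litherland also proved that the jump functions of distinct nontrivial positive torus knots are linearly independent. By the assumption on $\mathcal{P}$, the knots $T_{p,q}$ with $(p,q)\in\mathcal{P}$ and $q\ge2$ are distinct. Hence $c_{p,q}=0$ whenever $q\ge2$.

By Lemma~\ref{lem:iotaK} and additivity, the knot $\#_{p\text{ odd}}\,c_{p,1}K_{p,1}$ now has trivial local equivalence class. Theorem~\ref{thm:HKPS} gives $c_{p,1}=0$ for odd $p$, and then Theorem~\ref{thm:even} gives $c_{p,1}=0$ for even $p$.
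\end{proof}

\begin{thebibliography}{DKMPS24}

\bibitem[ACMPS]{ACMPS} P.~Aceto, N.~A. Castro, M.~Miller, J.~Park, and A.~Stipsicz, \emph{Slice obstructions from genus bounds in definite 4-manifolds}, arXiv:2303.10587.

\bibitem[CG86]{CG86} A.~J. Casson and C.~McA. Gordon, \emph{Cobordism of classical knots}, in: \`A la recherche de la topologie perdue, Progr. Math. 62, Birkh\"auser, 1986.

\bibitem[DKMPS24]{DKMPS24} I.~Dai, S.~Kang, A.~Mallick, J.~Park, and M.~Stoffregen, \emph{The $(2,1)$-cable of the figure-eight knot is not smoothly slice}, Invent. Math. 238 (2024).

\bibitem[DM19]{DM19} I.~Dai and C.~Manolescu, \emph{Involutive Heegaard Floer homology and plumbed three-manifolds}, J. Inst. Math. Jussieu 18 (2019).

\bibitem[FS84]{FS84} R.~Fintushel and R.~J. Stern, \emph{A $\mu$-invariant one homology 3-sphere that bounds an orientable rational ball}, in: Four-manifold theory, Contemp. Math. 35, 1984.

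\bibitem[FT25]{FT25} Y.~Fukumoto and M.~Taniguchi, \emph{On the connected sums of the $(2,1)$-cable of the figure eight knot}, arXiv:2501.07910.

\bibitem[Hak26]{Hak26} E.~Hakamada, \emph{On intersection forms of spin 4-manifolds with AR homology sphere boundary}, arXiv:2609.35931.

\bibitem[HKPS22]{HKPS22} J.~Hom, S.~Kang, J.~Park, and M.~Stoffregen, \emph{Linear independence of rationally slice knots}, Geom. Topol. 26 (2022); arXiv:2011.07659.

\bibitem[HM17]{HM17} K.~Hendricks and C.~Manolescu, \emph{Involutive Heegaard Floer homology}, Duke Math. J. 166 (2017).

\bibitem[Kaw09]{Kaw09} A.~Kawauchi, \emph{Rational-slice knots via strongly negative-amphicheiral knots}, Commun. Math. Res. 25 (2009).

\bibitem[KPT25]{KPT25} S.~Kang, J.~Park, and M.~Taniguchi, \emph{Smooth concordance of cables of the figure-eight knot}, arXiv:2505.03720.

\bibitem[KPT26]{KPT26} S.~Kang, J.~Park, and M.~Taniguchi, \emph{Cables of the figure-eight knot via real Fr{\o}yshov invariants}, Geom. Topol. 30 (2026).

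\bibitem[KW18]{KW18} M.~H. Kim and Z.~Wu, \emph{On rational sliceness of Miyazaki's fibered, $-$amphicheiral knots}, Bull. Lond. Math. Soc. 50 (2018).

\bibitem[Lec19]{Lec19} A.~G. Lecuona, \emph{Complementary legs and rational balls}, Michigan Math. J. 68 (2019).

\bibitem[Lit79]{Lit79} R.~A. Litherland, \emph{Signatures of iterated torus knots}, in: Topology of low-dimensional manifolds, Lecture Notes in Math. 722, Springer, 1979.

\bibitem[Miy94]{Miy94} K.~Miyazaki, \emph{Nonsimple, ribbon fibered knots}, Trans. Amer. Math. Soc. 341 (1994).

\bibitem[OS03a]{OS03a} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

\bibitem[OS03b]{OS03b} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. 7 (2003).

\bibitem[OS04]{OS04} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. 159 (2004).

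\bibitem[OS06]{OS06} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. 202 (2006).

\bibitem[Zem15]{Zem15} I.~Zemke, \emph{Graph cobordisms and Heegaard Floer homology}, arXiv:1512.01184.

\bibitem[Zem19]{Zem19} I.~Zemke, \emph{Connected sums and involutive knot Floer homology}, Proc. Lond. Math. Soc. 119 (2019).

\end{thebibliography}

\end{document}
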